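\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}

\title{The nonlinear integrate and fire model as the limit of a random discharge model: the sharp rate, before and after blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random discharge model replaces the firing threshold of the noisy integrate and fire model by Poisson firing at rate $1/\delta$ above the threshold. For uncoupled neurons it is known to converge as $\delta\to0$ at some polynomial rate, and for excitatory networks it is known to converge along subsequences. We show that the whole family converges for every connectivity, and that the optimal rate is $\sqrt\delta$. In the excitatory case the limit is the unique solution obeying a jump rule at blow-up times, and the rate holds through all blow-ups in a time-integrated Wasserstein distance. On an open set of times of full measure it holds pointwise, for the density and for the firing rate. At these times the density above the threshold equals $\sqrt\delta\,N(t)e^{-(x-1)/\sqrt\delta}+O(\delta)$, which proves a self-similar behavior observed numerically. The main tool is an $L^1$ stability estimate that requires no regularity of the firing rate.
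\end{abstract}

\section{Introduction}

The noisy leaky integrate and fire model describes a large homogeneous network through the voltage of one typical neuron \cite{BH}. This voltage relaxes towards rest, is driven by noise and by the mean firing rate $N(t)$ of the network, and is reset when it reaches a threshold. With the rest and reset potentials at $0$, the threshold at $1$ and a unit diffusion coefficient, its density satisfies
\begin{equation}\label{eq:if}
f_t+\big((bN(t)-x)f\big)_x-f_{xx}=N(t)\dirac_0\quad(x<1),\qquad f(t,1)=0,\qquad N(t)=-f_x(t,1^-).
\end{equation}
Here $\dirac_a$ is the Dirac mass at $a$, and $b\in\R$ is the connectivity. Inhibitory networks ($b<0$) have global classical solutions \cite{CGGS}. In an excitatory network ($b>0$) the firing rate may blow up in finite time \cite{CCP}, and a positive fraction of the neurons may then fire at once \cite{DIRT}.

C\'aceres and Perthame \cite{CP} removed the blow-up by letting neurons fire at a finite rate $\lambda^\delta(x)$, of size $1/\delta$ above the threshold. The resulting random discharge model is
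\begin{equation}\label{eq:rd}
f^\delta_t+\big((bN^\delta(t)-x)f^\delta\big)_x-f^\delta_{xx}+\lambda^\delta f^\delta=N^\delta(t)\dirac_0\quad(x\in\R),\qquad N^\delta(t)=\int\lambda^\delta f^\delta\,dx .
\end{equation}

The limit $\delta\to0$ was first justified by Liu, Wang, Xie, Zhang and Zhou \cite{LWXZZ}, for $b=0$. They proved weak convergence of the processes and of the firing rates, and the bound $|F^\delta-F|=O(\delta^\gamma)$ for the distribution functions, with some $\gamma>0$. The correct rate and the case $b\ne0$ were explored numerically and left open. Their simulations gave exponents between $0.31$ and $0.44$, and suggested that
\begin{equation}\label{eq:ansatz}
f^\delta(t,x)=\delta^\alpha\psi\big(\delta^\beta(x-1)\big)+o(\delta^\alpha),\qquad x\ge1,
\end{equation}
for unknown $\alpha$, $\beta$ and $\psi$. For $b>0$, Dou, Perthame, Salort and Zhou \cite{DPSZ} proved that subsequences converge weakly, in a dilated time scale, to solutions that continue after blow-up. They also found the size of a blow-up and the profile that follows it. Their convergence theorem is a compactness statement, and gives neither uniqueness of the limit nor a rate.

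In this paper we prove convergence of the whole family for every $b\in\R$, with the optimal rate $\sqrt\delta$. For $b>0$ we characterize the limit and obtain the rate across blow-ups. We also prove \eqref{eq:ansatz}, with $\alpha=1/2$, $\beta=-1/2$ and $\psi(z)=N(t)e^{-z}$.

If the leak and the reset are removed, \eqref{eq:if} with $b>0$ becomes the supercooled Stefan problem. Uniqueness across blow-ups is known for that problem under conditions on the initial datum \cite{LS,DNS,Mu,BlH}, and regularizations of it are studied in \cite{BS,HM}. Much of this theory uses a comparison principle (see \cite{CRS}), which is not available in the presence of the leak. We use instead a convex entropy inequality, in the spirit of Kruzhkov \cite{K} and of the $L^1$ estimates for mass-removal free boundary problems in \cite{CDGP}. It is applied to a primitive of $\one_{(0,1)}-bf$. The device of adding a uniform density between reset and threshold was used by Bhattacharya \cite{Bh} for the long-time behavior of inhibitory networks. The moving frame we work in is that of \cite{CGGS}, and the jump rule goes back to \cite{DIRT}.

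Section \ref{sec:main} defines the solutions and states the results. Section \ref{sec:conv} proves uniqueness and convergence through blow-ups. Section \ref{sec:layer} treats the boundary layer and the pointwise rate, and Section \ref{sec:concl} discusses what remains open. Two lemmas are proved in the appendices. The letters $C$ and $c$ denote positive constants that do not depend on $\delta$.

\section{Preliminaries and main results}\label{sec:main}

Let $\mu$ be a probability measure on $(-\infty,1)$. For $0<\delta\le1$, let $\lambda^\delta$ be any measurable function with
\begin{equation}\label{eq:rate}
\delta^{-1}\one_{\{x\ge1+\delta\}}\le\lambda^\delta(x)\le\delta^{-1}\one_{\{x\ge1\}} .
\end{equation}
This covers both rates used in \cite{LWXZZ}, and the rate used in \cite{DPSZ}. The process $X^\delta$ has initial law $\mu$, jumps to $0$ at rate $\lambda^\delta(X^\delta_t)$, and between jumps satisfies
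\[
dX^\delta_t=(bN^\delta(t)-X^\delta_t)\,dt+\sqrt2\,dB_t,\qquad N^\delta(t)=\E\lambda^\delta(X^\delta_t).
\]
It exists and is unique in law. Indeed, by Girsanov's theorem and Pinsker's inequality, two prescribed inputs $n,\tilde n$ produce firing rates that differ at time $t$ by at most $C\delta^{-1}\|n-\tilde n\|_{L^2(0,t)}$, so the usual Picard iteration converges. The density $f^\delta$ of $X^\delta_t$ solves \eqref{eq:rd}. We write $F^\delta$ for its distribution function, and $M^\delta(t)=\int_0^tN^\delta$.

The limit is best described by its cumulative firing $M$, which may jump. Let $M:[0,\infty)\to[0,\infty]$ be nondecreasing and right-continuous, extended by $0$ to negative times, and put $T^\dagger=\inf\{t:M(t)=\infty\}$. Consider particles that move according to
\[
dX_t=-X_t\,dt+b\,dM(t)+\sqrt2\,dB_t
\]
and die as soon as $X_t\ge1$. The initial particles have distribution $\mu$ at time $0-$. In addition, for each $k\ge0$, weighted by Lebesgue measure $dk$, a particle is born at time $t_k=\inf\{t:M(t)>k\}$ at the point $b(M(t_k)-k)$. This point is $0$ unless $M$ jumps at $t_k$. Let $f(t)$ and $f(t-)$ be the distributions of the living particles at time $t$ and just before $t$. For $0<t<T^\dagger$ the measure $f(t)$ has a density, also denoted by $f$, and $F$ denotes its distribution function.

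\begin{definition}\label{def:sol}
We say that $M$ \emph{conserves mass} if $f(t)$ has total mass one for all $t<T^\dagger$. For $b\le0$, a \emph{solution} is a locally Lipschitz function $M$ that conserves mass. For $b>0$, a \emph{solution} is a function $M$ that conserves mass and satisfies, whenever $M(t-)<\infty$, the jump rule
\begin{equation}\label{eq:jump}
b\,\Delta M(t)=\inf\big\{a\in(0,1):\ b\,f(t-)\big([1-a,1)\big)<a\big\},\qquad \inf\emptyset=\infty .
\end{equation}
A time $t\in[0,T^\dagger)$ is \emph{regular} if $M$ is Lipschitz near $t$. The set of regular times is denoted by $\cR$, and $N=M'$ on $\cR$.
\end{definition}

\begin{remark}
On $\cR$ a solution satisfies \eqref{eq:if} (see Section \ref{sec:profile}). For $b=0$, conservation of mass is the renewal equation, so $f$ is the density of the limit process of \cite{LWXZZ}. At a finite jump,
\[
f(t,x)=f(t-,x-b\Delta M)\one_{\{x<1\}}+b^{-1}\one_{(0,b\Delta M)}(x).
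\]
The uniform deposit is the one found in \cite{DPSZ}. The continuations in \cite{DIRT} and \cite{DTXZ} reset the synchronized neurons differently.
\end{remark}

Our first result concerns excitatory networks and arbitrary initial laws.

\begin{theorem}\label{thm:A}
Let $b>0$, and let $\mu$ be any probability measure on $(-\infty,1)$.

\noindent(i) (Well-posedness.) There is exactly one solution $M$. If $b<1$, then $T^\dagger=\infty$.

\noindent(ii) (Convergence of the whole family.) As $\delta\to0$, $M^\delta(t)\to M(t)$ in $[0,\infty]$ at every continuity point $t>0$ of $M$. If also $t<T^\dagger$, then $f^\delta(t)\to f(t)$ in $L^1(\R)$.

\noindent(iii) (Convergence rate through blow-ups.) For every $T<T^\dagger$ and all small $\delta$,
\[
\int_0^T\Big(|M^\delta(t)-M(t)|+\|F^\delta(t)-F(t)\|_{L^1(\R)}\Big)dt\le C\sqrt\delta .
\]
\end{theorem}

The integration in time cannot be replaced by a supremum, since $M^\delta$ is continuous and $M$ may jump. At regular times we have pointwise estimates, for either sign of $b$. As in \cite{LWXZZ}, the initial law now stays away from the threshold. Point masses are allowed.

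\begin{theorem}\label{thm:B}
Let $b\in\R$, and let $\mu$ be carried by $(-\infty,1-\ell_*]$ for some $\ell_*\in(0,1]$.

\noindent(i) (Regular times.) If $b\le0$, there is exactly one solution, and $\cR=[0,\infty)$. If $b>0$, the set $\cR$ contains $0$, is relatively open, and has full measure in $[0,T^\dagger)$.

\noindent(ii) (Convergence rate.) For every compact $J\subset\cR$, all $t\in J$ and all small $\delta$,
\[
|N^\delta(t)-N(t)|+\|f^\delta(t)-f(t)\|_{L^1(\R)}+\|f^\delta(t)-f(t)\|_{L^\infty(\R)}\le C\sqrt\delta .
\]
(iii) (Self-similar structure.) For the same $t$ and $\delta$,
\begin{align}
\big|f^\delta(t,1+\sqrt\delta\,z)-\sqrt\delta\,N(t)e^{-z}\big|&\le C\delta, && z\ge0,\label{eq:out}\\
\big|f^\delta(t,x)-f(t,x)-\sqrt\delta\,N(t)\big|&\le C\sqrt\delta\,(\sqrt\delta+1-x), && x\le1.\label{eq:in}
\end{align}
(iv) (Optimality.) If also $0\notin J$, then $N\ge c$ on $J$, and for $t\in J$ and small $\delta$,
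\[
\sup_x|F^\delta(t,x)-F(t,x)|\ge c\sqrt\delta,\qquad \|F^\delta(t)-F(t)\|_{L^1(\R)}\ge c\sqrt\delta .
\]
If $T>0$ and $[0,T]\subset\cR$, then $\sup_{[0,T]}|N^\delta-N|\ge c\sqrt\delta$ for small $\delta$.
\end{theorem}

In particular, the best exponent in the main theorem of \cite{LWXZZ} is $\gamma=1/2$, and the exponent in Theorem \ref{thm:A}(iii) cannot be improved. The proofs are organized as follows.
\begin{itemize}
\item In Sections \ref{sec:frame} and \ref{sec:limit} we pass to a frame in which the particles are Brownian, and show that every limit point of $M^\delta$ is a solution.
\item In Section \ref{sec:stab} we prove a stability estimate that applies to solutions and to random discharge models alike. Section \ref{sec:proofA} deduces Theorem \ref{thm:A} from it.
\item In Sections \ref{sec:bdry} and \ref{sec:reg} we use a barrier at the threshold to bound $N^\delta$ near almost every time.
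\item In Sections \ref{sec:profile} and \ref{sec:opt} we compare $f^\delta$ with an explicit boundary layer, and complete the proof of Theorem \ref{thm:B}.
\end{itemize}

\section{The random discharge model and its convergence}\label{sec:conv}

\subsection{A priori bounds and the moving frame}\label{sec:frame}

\begin{lemma}\label{lem:apriori}
If $b<1$, then $M^\delta(T)\le C(1+T)$. If $b\ge0$, then
\[
\int_0^T\Prob(X^\delta_t\ge1)\,dt\le C\delta\big(1+T+M^\delta(T)\big).
\]
\end{lemma}

\begin{proof}
Take a smooth $\phi$ such that $\phi'$ has compact support, $0\le\phi'\le1$, and $\phi'=1$ on $[0,1]$. It\^o's formula gives $\frac d{dt}\E\phi(X^\delta_t)\le C-(1-b_+)N^\delta$, and the first bound follows.

For the second, \eqref{eq:rate} gives $\int_0^T\Prob(X^\delta_t\ge1+\delta)\,dt\le\delta M^\delta(T)$. Now let $\phi$ vanish on $(-\infty,1]$, with $\phi''=\one_{(1,1+\delta)}-\one_{(1+\delta,1+2\delta)}$. Then $0\le\phi\le\delta^2$, $\phi'\ge0$ and $x\phi'\le3\delta$. By It\^o's formula,
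\[
\int_0^T\Prob(1\le X^\delta_t<1+\delta)\,dt\le\delta^2+\int_0^T\Prob(X^\delta_t\ge1+\delta)\,dt+3\delta T+\delta^2M^\delta(T).\qedhere
\]
\end{proof}

Decomposing at the last reset, we see that $f^\delta$ is given by the particle construction of Section \ref{sec:main} with $M=M^\delta$, except that particles die at rate $\lambda^\delta$. The following notation therefore applies to both models. We add a superscript $\delta$ when we need to distinguish them. Put
\[
s=\frac{e^{2t}-1}2,\quad r=e^t=\sqrt{1+2s},\quad L(s)=M(t),\quad R(s)=b\int_{[0,s]}r\,dL,\quad g=R-r,\quad y=R-rx .
\]
Then $r'=1/r$, and $T^\dagger$ corresponds to a time $S^\dagger$. In the variables $(s,y)$ each particle is a Brownian motion with generator $\partial_y^2$. We write $W$ for such a motion started at $0$, and $G_\tau$ for the density of $W_\tau$.

The region $x\ge1$ becomes $y\le g(s)$, and we call $g$ the \emph{front}. The reset point is $y=R(s)$. Particle $k$ is born at time $\sigma(k)=\inf\{s:L(s)>k\}$ at the point $z(k)=b\int_0^kr(\sigma(k'))\,dk'$, and $R=z\circ L$. Let $u(s)$ be the image of $f(t)$, and set
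\[
U(s,y)=u(s)\big((-\infty,y]\big),\qquad m(s)=U(s,g(s)).
\]
Thus $m=0$ for a solution, and $m=\Prob(X^\delta_t\ge1)$ for the random discharge model.

Let $\Sigma$ and $\kappa$ be the space-time distributions of births and deaths. Then
\begin{equation}\label{eq:u}
u_s-u_{yy}=\Sigma-\kappa ,
\end{equation}
and $\kappa$ is carried by $\{y\le g(s)\}$. The time marginal of $\Sigma$ is $dL$. Conservation of mass says that the same holds for $\kappa$. If $b>0$, the formula for $z(k)$ gives, also at jumps,
\begin{equation}\label{eq:Sigma}
br\,\Sigma\big(ds,(y,\infty)\big)=d_s(R-y)_+ ,
\end{equation}
and the jump rule becomes
\begin{equation}\label{eq:jumpy}
\Delta R(s)=a^*(s):=\inf\big\{a\in(0,r):\ b\,U(s-,g(s-)+a)<a/r\big\}.
\end{equation}
In particular, a finite jump of a solution satisfies $\Delta R<r$.

\subsection{Identification of the limit points}\label{sec:limit}

By Helly's theorem, every sequence $\delta\to0$ has a subsequence along which $M^\delta$ converges to a nondecreasing right-continuous $M:[0,\infty)\to[0,\infty]$ at all its positive continuity points. In this subsection we fix such a subsequence.

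\begin{lemma}\label{lem:limit}
Suppose that $b>0$, or that the $M^\delta$ are locally Lipschitz uniformly in $\delta$. Then $M$ conserves mass, and $f^\delta(t)\to f(t)$ in $L^1$ at every continuity point $t\in(0,T^\dagger)$.
\end{lemma}

\begin{proof}
Let $s\in(0,S^\dagger)$ be a continuity point. Then $R^\delta(s)\to R(s)$. For almost every $k<L(s)$ we have $\sigma^\delta(k)\to\sigma(k)<s$ and $z^\delta(k)\to z(k)$. Drive corresponding particles of the two models by the same Brownian motion, so that their paths $Y^\delta$ converge uniformly to $Y$. Let $\tau$ be the first time at which $Y\le g$. The front is right-continuous and upper semicontinuous, and $\limsup g^\delta(s_\delta)\le g(s')$ whenever $s_\delta\to s'\le s$.

If $\tau>s$, then $Y^\delta>g^\delta$ up to time $s$ for small $\delta$, so the particle survives in both models. Suppose that $\tau<s$. Since $g(s')\ge g(\tau)-C(s'-\tau)$ for $s'\in[\tau,s]$, the strong Markov property shows that almost surely $Y<g$ on some subinterval of $(\tau,s)$. As $g^\delta\to g$ almost everywhere, the conditional survival probability in the random discharge model tends to $0$. Finally, $\tau=s$ forces $Y_s=g(s)$, which has probability zero.

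By dominated convergence, $u^\delta(s)\to u(s)$ against bounded continuous functions, so $u(s)$ has mass one. The mass is right-continuous in $s$, and hence equals one on $[0,S^\dagger)$.

In both models \eqref{eq:u} gives $\|u(s)-G_h*u(s-h)\|_{L^1}\le2(L(s)-L(s-h))$. If $s-h$ is a continuity point, then $G_h*u^\delta(s-h)\to G_h*u(s-h)$ in $L^1$. Letting $\delta\to0$ and then $h\to0$ proves the last claim.
\end{proof}

The next lemma adapts the lower bound on jumps of Hambly, Ledger and S{\o}jmark \cite{HLS}. It is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:nosuper}
Let $b>0$, let $M$ conserve mass, and let $s_0<S^\dagger$. There is no $\xi_0>0$ such that $b\,U(s_0,g(s_0)+\xi)\ge\xi/r(s_0)$ for all $\xi\in(0,\xi_0)$.
\end{lemma}

\begin{proposition}\label{prop:limit}
If $b>0$, the limit point $M$ is a solution.
\end{proposition}

\begin{proof}
It remains to check \eqref{eq:jumpy} at a time $s_0$ with $L(s_0-)<\infty$. Write $r=r(s_0)$ and $g_0=g(s_0-)$.

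\emph{Upper bound.} Let $0<a<\min(r,\Delta R(s_0))$, and let $s^\delta$ be the first time at which $R^\delta=R(s_0-)+a$. Then $s^\delta\to s_0$. Take a continuity point $s_1<s_0$, or $s_1=0$ if $s_0=0$. We write $o(1)$ for terms that vanish when $\delta\to0$ and then $s_1\to s_0$.

The mass that dies during $[s_1,s^\delta]$ equals $a/(br)+o(1)$. On this interval $g^\delta\le g_0+a+o(1)$. Particles born in the interval start at distance at least $r-a+o(1)$ from that level, so they contribute $o(1)$ to the deaths. For any $\xi>0$, particles alive at time $s_1$ contribute at most $U(s_0-,g_0+a+\xi)+o(1)$. Hence $b\,U(s_0-,g_0+a)\ge a/r$. This proves $\Delta R(s_0)\le a^*(s_0)$.

\emph{Lower bound.} Suppose that $a=\Delta R(s_0)<a^*(s_0)$. Then $s_0<S^\dagger$. If $a\ge r$, the newborn particles have density $1/(br)$ on $(g(s_0),R(s_0))$, contradicting Lemma \ref{lem:nosuper}. If $a<r$, conservation of mass gives $b\,U(s_0-,g_0+a)=a/r$. Then, for small $\xi>0$,
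\[
b\,U(s_0,g(s_0)+\xi)\ge b\,U(s_0-,g_0+a+\xi)-a/r\ge\xi/r,
\]
which again contradicts Lemma \ref{lem:nosuper}.
\end{proof}

\subsection{A stability estimate}\label{sec:stab}

In the rest of this section $b>0$. For a solution or a random discharge model, define
\[
V=1-\frac{(R-y)_+}r-bU,\qquad \widehat V=V+\frac{(g-y)_+}r .
\]
Thus $V=(y-g)/r-bU$ for $y\le R$. The function $\widehat V$ equals $V$ for $y\ge g$, and equals $-bU$ for $y\le g$. The firing rate cancels from the following relations. The second one is the only place in this subsection where the jump rule enters.

\begin{lemma}\label{lem:V}
In the sense of measures,
\begin{align}
V_s-V_{yy}&=r^{-3}(R-y)_++r^{-1}\dirac_R-b\,\kappa\big(ds,(y,\infty)\big),\label{eq:V}\\
\widehat V_s-\widehat V_{yy}&\ge r^{-3}(R-y)_+\one_{\{y>g\}}+r^{-1}(\dirac_R-\dirac_g).\label{eq:Vhat}
\end{align}
\end{lemma}

\begin{proof}
Since $\Sigma$ and $\kappa$ have the same time marginal, \eqref{eq:u} gives $U_s-U_{yy}=(\kappa-\Sigma)(ds,(y,\infty))$. Together with \eqref{eq:Sigma}, this yields \eqref{eq:V}.

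Let $L^c$ be the continuous part of $L$. Differentiating $(g-y)_+/r$, we find that the left side of \eqref{eq:Vhat} minus the right side equals
\[
b\one_{\{y<g\}}\,dL^c+r^{-1}\sum_{s'}\Delta(g-y)_+(s')\,\dirac_{s'}(ds)-b\,\kappa\big(ds,(y,\infty)\big).
\]
Off the jump times this is nonnegative, because $\kappa$ is carried by $\{y\le g\}$ and has marginal $dL$.

At a jump time we are dealing with a solution, and $\Delta R<r$. The particles that die are those of $u(s-)$ in $(g(s-),g(s)]$. So the atom of the expression above vanishes for $y$ outside this interval. At $y=g(s-)+a$ with $0<a<\Delta R$, it equals $b\,U(s-,y)-a/r$, which is nonnegative by \eqref{eq:jumpy}.
\end{proof}

Now let the indices $1$ and $2$ refer to two objects, each of which is either a solution or a random discharge model. Put
\[
d(s)=|R_1(s)-R_2(s)|=|g_1(s)-g_2(s)|,\qquad \rho(s)=d(s)+\|U_1(s)-U_2(s)\|_{L^1(\R)} .
\]

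\begin{proposition}\label{prop:stab}
Given $b,\theta,\Lambda>0$, there are $h_0\in(0,1]$ and $C$ with the following property. Let $I=[s_0,s_0+h]\subset[0,\Lambda]$ with $h\le h_0$, and suppose that for some $y_*$,
\begin{equation}\label{eq:window}
g_i(s)\le y_*,\qquad y_*+3\theta\le R_i(s_0-)\le R_i(s)\le\Lambda\qquad(s\in I,\ i=1,2).
\end{equation}
Then for every $\eps\in(0,1]$,
\[
\int_I\rho\,ds\le C\,\mathsf e,\qquad\text{where}\quad \mathsf e=\rho(s_0-)+\eps+\frac1\eps\int_I(m_1+m_2)\,ds .
\]
\end{proposition}

Condition \eqref{eq:window} only keeps the fronts away from the reset points. Both fronts may jump during $I$.

\begin{proof}
Put $\bar y=y_*+2\theta$ and $\chi(y)=(\bar y-y)_+^3$. Note that $2\theta\le\bar y-g_i\le r$. Let $\eta$ be a smooth convex function with $\eta=0$ on $(-\infty,0]$, $\eta'=1$ on $[\eps,\infty)$ and $\eta''\le2/\eps$. Then $v-\eps\le\eta(v)\le v_+$. Define
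\[
D=V_1-\widehat V_2+2\eps,\qquad E(s)=\int\chi\,\eta(D)\,dy .
\]
For $y\le g_2$ we have $D\le(y-g_1)/r+bm_2+2\eps$. Hence
\begin{equation}\label{eq:supp}
D\le0\quad\text{for}\quad y\le\min\big(g_2,\ g_1-r(bm_2+2\eps)\big),
\end{equation}
and the integrals below that involve $\eta$ are taken over a bounded interval.

\emph{Step 1: the entropy inequality.} By Lemma \ref{lem:V}, for $y<y_*+3\theta$,
\[
D_s-D_{yy}\le r^{-1}\dirac_{g_2}+q,\qquad q=r^{-3}(R_1-y)\one_{\{y<g_2\}}+r^{-3}(g_1-g_2)\one_{\{y>g_2\}} .
\]
It follows that, in integrated form starting from $s_0-$,
\begin{equation}\label{eq:entropy}
E'\le\int\chi''\eta(D)-\int\chi\,\eta''(D)D_y^2+r^{-1}\chi(g_2)\,\eta'(D(g_2))+\int\chi\,\eta'(D)\,q .
\end{equation}
To justify this, mollify in $y$. For each $y$, the mollified $D$ is an absolutely continuous function of $s$ plus a nonincreasing one. Since $\eta$ is nondecreasing, the chain rule and two integrations by parts give the mollified form of \eqref{eq:entropy}. For $s>0$ the function $D(s,\cdot)$ is locally absolutely continuous. We can therefore pass to the limit, by Fatou's lemma in the second term and by dominated convergence in the others.

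\emph{Step 2: the fronts.} Let $y_0=\min(g_1,g_2)$. For $y<y_0$ we have $D_y=r^{-1}-bu_1+bu_2$, and therefore
\[
D_y^2\ge r^{-1}D_y+r^{-1}(D_y-r^{-1})\ge r^{-1}D_y-r^{-1}bu_1 .
\]
We use that $\chi$ is nonincreasing, that $0\le\eta''\le2/\eps$, and that $U_1(s,y_0)\le m_1$. This gives
\[
\int\chi\,\eta''(D)D_y^2\ge\frac1r\int_{-\infty}^{y_0}\chi\,\partial_y\eta'(D)-\frac{Cm_1}\eps\ge\frac1r\chi(y_0)\,\eta'(D(y_0))-\frac{Cm_1}\eps .
\]
If $g_2\le g_1$, the main term cancels the third term of \eqref{eq:entropy}. If $g_1<g_2$, then $D(g_1)\ge2\eps-bm_1$, so that $\eta'(D(g_1))\ge1-bm_1/\eps$. In both cases the second and third terms of \eqref{eq:entropy} add up to at most
\begin{equation}\label{eq:gain}
-r^{-1}\big(\chi(g_1)-\chi(g_2)\big)_++Cm_1/\eps .
\end{equation}

\emph{Step 3: the leak.} We split the last term of \eqref{eq:entropy} into three parts. By \eqref{eq:supp}, the region $y<y_0$ contributes at most $C(m_2+\eps)$. On $(g_1,g_2)$, if this interval is nonempty, $q\le r^{-2}$ and $\chi\le\frac r3|\chi'|$. So it contributes at most $\frac1{3r}(\chi(g_1)-\chi(g_2))_+$. The region $y>g_2$ contributes at most
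\[
\tfrac14r^{-3}(g_1-g_2)_+(\bar y-g_2)^4\le\tfrac1{4r}\big(\chi(g_2)-\chi(g_1)\big)_+ ,
\]
because $\chi(g_2)-\chi(g_1)\ge(\bar y-g_2)^2(g_1-g_2)$ when $g_1\ge g_2$.

Let $\widetilde D$ and $\widetilde E$ be defined with the indices exchanged, and put $\cE=E+\widetilde E$. Adding the two inequalities, and using $1-\frac13-\frac14=\frac5{12}$, we obtain
\begin{equation}\label{eq:sum}
\cE'+\frac5{12r}|\chi(g_1)-\chi(g_2)|\le\int\chi''\big(\eta(D)+\eta(\widetilde D)\big)+C\Big(\eps+\frac{m_1+m_2}\eps\Big).
\end{equation}

\emph{Step 4: the reset.} Let $Z=V_1-V_2$. For $y\ge\max(g_1,g_2)$ we have $D=Z+2\eps$ and $\widetilde D=-Z+2\eps$, so that
\begin{equation}\label{eq:Z}
|Z|\le\eta(D)+\eta(\widetilde D)\le|Z|+4\eps .
\end{equation}
Let $\zeta$ be smooth, with values in $[0,1]$, equal to $0$ for $y\le y_*$ and to $1$ for $y\ge y_*+\theta$. Put $\cZ=\|\zeta Z\|_{L^1}$. We have $\chi''\le C\chi$ for $y\le y_*+\theta$, and $|\chi(g_1)-\chi(g_2)|\ge12\theta^2d$. Also $\cE(s_0-)\le C(\rho(s_0-)+\eps)$, since $\widehat V_i\ge V_i$. Thus \eqref{eq:sum} and \eqref{eq:Z} give
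\begin{equation}\label{eq:A}
\cE(s)+c\int_{s_0}^sd\le C\,\mathsf e+C\int_{s_0}^s(\cE+\cZ).
\end{equation}
The last term of \eqref{eq:V} vanishes for $y\ge y_*$. Hence the bounded function $\zeta Z$ satisfies
\[
(\partial_s-\partial_y^2)(\zeta Z)=\zeta''Z-2(\zeta'Z)_y+\zeta r^{-3}\big[(R_1-y)_+-(R_2-y)_+\big]+r^{-1}(\dirac_{R_1}-\dirac_{R_2}).
\]
By \eqref{eq:Z}, the $L^1$ norm of $Z$ on $(y_*,y_*+\theta)$ is at most $C\cE$. Duhamel's formula and $\|G_\tau'\|_{L^1}\le\tau^{-1/2}$ then give
\begin{equation}\label{eq:B}
\cZ(s)\le C\rho(s_0-)+C\int_{s_0}^s(s-s')^{-1/2}(\cE+d)(s')\,ds' .
\end{equation}

\emph{Step 5: conclusion.} We may assume $\mathsf e<\infty$. Integrating \eqref{eq:A} and \eqref{eq:B} over $I$ gives
\[
\int_I(\cE+\cZ)\le C\,\mathsf e+C\sqrt h\int_I(\cE+\cZ+d),
\]
while \eqref{eq:A} gives $\int_Id\le C\,\mathsf e+C\int_I(\cE+\cZ)$. For small $h_0$ it follows that $\int_I(\cE+\cZ+d)\le C\,\mathsf e$.

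It remains to bound $\|U_1-U_2\|_{L^1}$. To the right of both fronts, \eqref{eq:Z} and the definition of $V$ give the bound $C(\cE+\cZ+d)$. The interval between the fronts contributes at most $d$. To the left of its front, $U_i$ vanishes for a solution. For a random discharge model the process satisfies $Y_s\ge-1-2\sup_{[0,s]}|W|$, because it starts above $-1$ and is reset to $R\ge0$. By the Cauchy--Schwarz inequality,
\[
\int_{-\infty}^{g_i}U_i\,dy=\E(g_i-Y_s)_+\le C\sqrt{m_i}\le C(\eps+m_i/\eps).
\]
Integrating over $I$ completes the proof.
\end{proof}

\begin{remark}
Steps 1 and 2 also apply to the supercooled Stefan problem. There $r\equiv1$, there are no births, the initial law is carried by $(0,\infty)$, and $g=bL$. With $V=y-g-bU$, the proof of Lemma \ref{lem:V} gives $V_s\le V_{yy}$, and it gives $\widehat V_s-\widehat V_{yy}\ge-\dirac_g$ under the jump rule $\Delta g=\inf\{a>0:bU(s-,g(s-)+a)<a\}$. For two such solutions with the same initial law, take $\chi=e^{-y}$. Then \eqref{eq:entropy} and \eqref{eq:gain} become $E'+(e^{-g_1}-e^{-g_2})_+\le E$, with $E(0-)\le C\eps$. Letting $\eps\to0$ gives $g_1\ge g_2$, and by symmetry $g_1=g_2$. So uniqueness holds for that problem with an arbitrary initial law.
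\end{remark}

\subsection{Uniqueness and convergence rate}\label{sec:proofA}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Existence follows from Proposition \ref{prop:limit}. By Lemma \ref{lem:apriori}, the solution obtained there is finite at all times if $b<1$.

Suppose that two solutions differ, and let $s_0=\inf\{s:L_1(s)\ne L_2(s)\}$. Their common value at $s_0-$ is finite, since otherwise they would agree at all times. They have the same $u(s_0-)$, and hence the same jump at $s_0$. This jump is finite for the same reason, so $4\theta:=r(s_0)-\Delta R(s_0)>0$. By right-continuity, \eqref{eq:window} holds on a short interval $I=[s_0,s_0+h]$ with $y_*=g(s_0)+\theta$. Here $\rho(s_0-)=0$ and $m_1=m_2=0$. Letting $\eps\to0$ in Proposition \ref{prop:stab} gives $R_1=R_2$ on $[s_0,s_0+h)$, a contradiction. This proves (i). All limit points of $M^\delta$ therefore coincide, and (ii) follows from Lemma \ref{lem:limit}.

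For (iii), let $S<S^\dagger$ correspond to $T$. Since $\Delta R(s)<r(s)$ for all $s<S^\dagger$, compactness gives $\theta,h>0$ such that $S+2h<S^\dagger$ and
\[
R(s+2h)-R(s-h)\le r(s)-5\theta\qquad(0\le s\le S).
\]
Put $\Lambda=S+2h+R(S+2h)+\theta$. We may decrease $h$ so that $h\le h_0$. By (ii) and monotonicity, for small $\delta$ and all $s\in[0,S]$,
\[
R^\delta(s)\ge R(s-h)-\theta,\qquad R^\delta(s+h)\le R(s+2h)+\theta .
\]
So for every $s_0\in[0,S]$, the random discharge model and the solution satisfy \eqref{eq:window} on $[s_0,s_0+h]$, with $y_*=R(s_0+2h)+\theta-r(s_0)$. Take $\eps=\sqrt\delta$. By Lemma \ref{lem:apriori} and Proposition \ref{prop:stab},
\[
\int_{s_0}^{s_0+h}\rho\,ds\le C\big(\rho(s_0-)+\sqrt\delta\big).
\]
Start from $s_0=0$, where $\rho(0-)=0$. Choose the next $s_0$ in the second half of the current interval, with $\rho(s_0-)$ at most twice the mean of $\rho$ over that half. After at most $2S/h+1$ steps we obtain $\int_0^S\rho\,ds\le C\sqrt\delta$.

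Finally, $bL(s)=R(s)/r(s)+\int_0^sr^{-3}R\,ds'$ and $1-F(t,x)=U(s,R-rx)$. A translation by $a$ changes a distribution function by $|a|$ in $L^1$. These facts give (iii).
\end{proof}

\section{The boundary layer}\label{sec:layer}

In this section $b\in\R$, $\mu$ is carried by $(-\infty,1-\ell_*]$, and
\[
\eps=\sqrt\delta,\qquad a(t)=bN^\delta(t),\qquad \cL w=w_t+\big((a-x)w\big)_x-w_{xx}+\lambda^\delta w .
\]
We extend densities and firing rates by zero to $t<0$. The equations then remain valid across $t=0$ in the region $x>1-\ell_*$. Let $\Gamma(t',x';t,x)$ be the fundamental solution of $\cL-\lambda^\delta$. As a function of $x$, it is the Gaussian density with variance $1-e^{-2(t-t')}$ and mean $e^{-(t-t')}x'+\int_{t'}^te^{-(t-t'')}a(t'')\,dt''$.

\subsection{An estimate at the threshold}\label{sec:bdry}

The following estimate is uniform in $\delta$, and it needs only an upper bound on the drift. It is proved in Appendix \ref{app:B}. For $\ell>0$, set
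\[
\Theta(x)=\ell^{-1}\quad(x<1),\qquad \Theta(x)=\delta^{-1}\one_{\{x<1+\delta\}}+\eps^{-1}e^{-(x-1)/(2\eps)}\quad(x\ge1).
\]

\begin{lemma}\label{lem:bdry}
Let $0<\ell\le1/4$ and $\ell^2\le h\le1$, and suppose that $a\le1/\ell$ on $[t-h,t]$. Let $w$ be a continuous solution of $\cL w=\phi$ in $Q=[t-h,t]\times[1-\ell,\infty)$, with
\[
|w|\le A\ell,\qquad|\phi|\le A\Theta,\qquad\int_1^\infty|w|\,dx\le3 .
\]
Then, with an absolute constant $C_0$,
\[
|w(t,x)|\le C_0A\big(\eps+(1-x)_+\big)\quad(x\ge1-\ell),\qquad \int\lambda^\delta|w(t)|\,dx\le C_0\big(A+\delta h^{-2}\big).
\]
\end{lemma}

We combine it with a standard absorption argument.

\begin{lemma}\label{lem:absorb}
Let $p,h_0>0$, and let $\nu\ge0$ be bounded on $[t_1,t_2]$. Suppose that
\[
\nu(t)\le2^{-p-1}\sup_{[t-h,t]}\nu+Bh^{-p}\qquad\text{whenever }0<h\le\min\big(h_0,(t-t_1)/2\big).
\]
Then $\nu(t)\le CB(t-t_1)^{-p}$, where $C$ depends only on $p$, $h_0$ and $t_2-t_1$.
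\end{lemma}

\begin{proof}
Let $K=\sup(t-t_1)^p\nu(t)$. Taking the largest admissible $h$ gives $K\le K/2+CB$.
\end{proof}

\subsection{Regular times}\label{sec:reg}

\begin{lemma}\label{lem:small}
Let $0<\ell_1\le1/4$, and suppose that $f^\delta\le\vartheta$ on $[t_1,t_2]\times[1-\ell_1,\infty)$, where $8C_0b_+\vartheta\le1$. Then $N^\delta(t)\le C(t-t_1)^{-2}$ on $(t_1,t_2]$.
\end{lemma}

\begin{proof}
For $h\le\min(1,(t-t_1)/2)$, apply Lemma \ref{lem:bdry} to $w=f^\delta$, with $\phi=0$, $A=\vartheta/\ell$ and
\[
\ell^{-1}=\max\Big(b_+\sup_{[t-h,t]}N^\delta,\ h^{-1/2},\ \ell_1^{-1}\Big).
\]
This gives $N^\delta(t)\le\frac18\sup_{[t-h,t]}N^\delta+Ch^{-2}$. Now use Lemma \ref{lem:absorb} with $p=2$.
\end{proof}

\begin{proposition}\label{prop:reg}
If $b\le0$, then $N^\delta$ is bounded on every $[0,T]$, uniformly in $\delta$, and a solution exists. If $b>0$, then $\cR$ contains $0$ and almost every point of $[0,T^\dagger)$, and $N^\delta$ is bounded on compact subsets of $\cR$, uniformly for small $\delta$.
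\end{proposition}

\begin{proof}
\emph{Initial times.} Suppose that $b_+M^\delta(T)\le\ell_*/2$. Let $x'\le1-\ell_*$, which includes $x'=0$, and let $0\le t'<t\le T$. The mean of $\Gamma(t',x';t,\cdot)$ is then at most $1-\ell_*/2$. Dropping the killing term in Duhamel's formula gives
\[
f^\delta(t,x)\le\omega(T)\big(1+M^\delta(T)\big)\qquad(t\le T,\ x\ge1-\ell_*/4),
\]
where $\omega$ is bounded and $\omega(0+)=0$.

If $b\le0$, Lemma \ref{lem:apriori} and Lemma \ref{lem:small} on $[-1,T]$ bound $N^\delta$ for every $T$. Lemma \ref{lem:limit} then provides a solution. If $b>0$, then \eqref{eq:jump} gives $M(0)=0$. So $M^\delta(T)$ is small when $T$ and $\delta$ are small, and Lemma \ref{lem:small} bounds $N^\delta$ on some fixed interval $[0,T]$. Hence $0\in\cR$.

\emph{Later times, for $b>0$.} Let $s_0\in(0,S^\dagger)$ satisfy $L(s_0+\tau)-L(s_0-\tau)=O(\tau)$ as $\tau\to0$. This holds almost everywhere, and at every positive regular time. Take a small $\tau$ such that $s_1=s_0-\tau$ is a continuity point, and consider
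\[
|s-s_0|\le\tau/2,\qquad y\le g(s_1)+\sqrt\tau .
\]
For small $\delta$, the particles born in $(s_1,s]$ have mass $O(\tau)$ and start at distance at least $1/2$ from $y$. By Theorem \ref{thm:A}(ii), uniformly in these $(s,y)$,
\[
u^\delta(s,y)\le\big(G_{s-s_1}*u(s_1)\big)(y)+O(\tau)+o_{\delta\to0}(1).
\]
For $z\ge g(s_1)$, put $v=(z-g(s_1))/\sqrt\tau$. A comparison of Gaussian tails gives
\[
G_{s-s_1}(y-z)\le C\tau^{-1/2}e^{-(v-1)_+^2/6}\le C\tau^{-1/2}\,\Prob\big(z+W_{2\tau}\le g(s_1)-2\tau\big).
\]
Since $g(s_1+2\tau)\ge g(s_1)-2\tau$, on the last event a particle started from $z$ at time $s_1$ is dead by time $s_0+\tau$. By conservation of mass,
\[
\big(G_{s-s_1}*u(s_1)\big)(y)\le C\tau^{-1/2}\big(L(s_0+\tau)-L(s_0-\tau)\big)=O(\sqrt\tau).
\]
Moreover, $g^\delta(s)\le g(s_1)+O(\tau)$ for small $\delta$. Fix $\tau$ small enough. Then $f^\delta=ru^\delta$ satisfies the hypothesis of Lemma \ref{lem:small} on a neighborhood of the time corresponding to $s_0$, with $\ell_1=\sqrt\tau/(4r(s_0))$. So $N^\delta$ is bounded near that time, and the time is regular. A covering argument completes the proof.
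\end{proof}

\subsection{Self-similar structure}\label{sec:profile}

Let $M$ be a solution; for $b\le0$ we do not yet know that it is unique. At regular times \eqref{eq:u} reads
\[
f_t+\big((bN-x)f\big)_x-f_{xx}=N(\dirac_0-\dirac_1)\quad\text{on }\R,
\]
with $N$ locally bounded. By Duhamel's formula, $f$ is continuous near $x=1$, and $\|f_x(t)\|_{L^1}\le C(1+t^{-1/2})$ on compact subsets of $\cR$. Since $f=0$ for $x>1$, we recover \eqref{eq:if}.

We next use the local boundary estimates for the Dirichlet problem \cite[Chapter IV]{LSU}. The $W^{2,1}_p$ estimate shows that $N=-f_x(\cdot,1^-)$ is H\"older continuous. If the drift is $C^\gamma$ in time, with $2\gamma\notin\mathbb N$, the Schauder estimate shows that $N$ is $C^{\gamma+1/2}$. Hence $N$ is smooth on $\cR$, and $f$ is smooth on $\cR\times[1-2\ell_0,1]$, where $\ell_0=\ell_*/8$. This includes $t=0$, where $N$ vanishes. For $t>0$ we have $f>0$ on $(-\infty,1)$ by the strong maximum principle, and $N>0$ by Hopf's lemma.

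\begin{proof}[Proof of Theorem \ref{thm:B}(i)--(iii)]
It suffices to treat a compact interval $J\subset\cR$. By Proposition \ref{prop:reg}, $a$ is bounded on a neighborhood of $J$.

\emph{Step 1: the approximate solution.} Let $\Phi(x)=e^{-(x-1)/\eps}$ for $x\ge1$. For $x\le1$, let $\Phi$ be a fixed smooth function that equals $1$ near $x=1$ and vanishes for $x\le1-\ell_0$. Put
\[
\tilde f=f+\eps N\Phi,\qquad w=f^\delta-\tilde f,\qquad n=N^\delta-N,\qquad \nu(t)=\int\lambda^\delta|w|\,dx .
\]
By \eqref{eq:rate}, $e^{-\eps}\le\eps\int\lambda^\delta\Phi\le1$. Hence $|n|\le\nu+C\eps$. The kink of $\eps N\Phi$ at $x=1$ cancels the term $-N\dirac_1$ in the equation for $f$. Thus
\[
\cL w=\phi:=n\dirac_0-bn\tilde f_x-\varrho,\qquad \varrho=\eps N'\Phi+\eps N\big((bN-x)\Phi\big)_x+\eps N(\lambda^\delta\Phi-\Phi''),
\]
where $\Phi''$ is the classical derivative away from $x=1$. For $x<1$, the residual $\varrho$ is $O(\eps)$ and is supported in $[1-\ell_0,1]$. For $x>1$,
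\[
|\varrho|\le Cxe^{-(x-1)/\eps}+C\eps^{-1}\one_{\{x<1+\delta\}}\le C\eps\Theta,\qquad|\tilde f_x|\le C\eps\Theta .
\]
Consequently, for $\ell\le\ell_0$,
\begin{align}
&|\phi|\le C\big((\ell+\eps)\nu+\eps\big)\Theta\quad\text{for }x\ge1-\ell,\label{eq:phi1}\\
&\|\phi-\lambda^\delta w\|_{TV}\le C(1+t^{-1/2})(\nu+\eps).\label{eq:phi2}
\end{align}
The factor $t^{-1/2}$ in \eqref{eq:phi2} is not needed on the region $x\ge1-2\ell_0$. For small $\ell$, Lemma \ref{lem:bdry} with $h=\ell^2$ now gives
\begin{equation}\label{eq:nu}
\nu(t)\le C\ell^{-1}\sup_Q|w|+C(\ell+\eps)\sup_{[t-\ell^2,t]}\nu+C\ell^{-4}\eps .
\end{equation}
We bound $\sup_Q|w|$ by Duhamel's formula with the kernel $\Gamma$ and the source $\phi-\lambda^\delta w$. There are two cases.

\emph{Step 2: intervals $[0,T]\subset\cR$.} Here $w(0)=0$. We have $\Gamma\le C(t-t')^{-1/2}$ everywhere. Since $a$ is bounded, $\Gamma\le C$ when $x'\le1-2\ell_0$ and $x\ge1-\ell_0$. For $x\ge1-\ell_0$, \eqref{eq:phi2} and H\"older's inequality therefore give
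\[
|w(t,x)|\le C\int_0^t\big((t-t')^{-1/2}+t'^{-1/2}\big)(\nu+\eps)\,dt'\le C\|\nu\|_{L^3(0,t)}+C\eps .
\]
Fix $\ell$ so small that $C(\ell+\eps)\le1/2$ in \eqref{eq:nu} for small $\delta$. Then $\sup_{[0,t]}\nu^3\le C\int_0^t\nu^3+C\eps^3$, and Gronwall's lemma gives $\nu\le C\eps$. Duhamel's formula and \eqref{eq:phi2} now yield
\begin{equation}\label{eq:w}
\nu(t)+\|w(t)\|_{L^1}+\|w(t)\|_{L^\infty}\le C\eps .
\end{equation}
For $b\le0$ this applies to every $T$ and every solution, so the solution is unique. With Proposition \ref{prop:reg}, this proves (i).

\emph{Step 3: other intervals.} Now $b>0$ and $0\notin J$. Choose $[t_1,t_2]\subset\cR\setminus\{0\}$ with $J\subset(t_1,t_2]$. Start Duhamel's formula at time $t-\tau$, write $w=\partial_x(F^\delta-F)-\eps N\Phi$ at that time, and integrate by parts. This gives
\[
\|w(t)\|_{L^1}+\|w(t)\|_{L^\infty}\le\frac C\tau\|(F^\delta-F)(t-\tau)\|_{L^1}+C\eps+C\sqrt\tau\sup_{[t-\tau,t]}\nu .
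\]
Average over $\tau\in[\ell^4/2,\ell^4]$ and use Theorem \ref{thm:A}(iii):
\begin{equation}\label{eq:w2}
\|w(t)\|_{L^1}+\|w(t)\|_{L^\infty}\le C\ell^{-8}\eps+C\ell^2\sup_{[t-\ell^4,t]}\nu .
\end{equation}
Inserting this in \eqref{eq:nu}, we obtain, for all small $\ell$ with $t-2\ell^2\ge t_1$,
\[
\nu(t)\le C(\ell+\eps)\sup_{[t-2\ell^2,t]}\nu+C\ell^{-9}\eps .
\]
Lemma \ref{lem:absorb}, with $h=2\ell^2$ and $p=5$, gives $\nu\le C\eps$ on compact subsets of $(t_1,t_2]$. By \eqref{eq:w2}, the bound \eqref{eq:w} holds there too.

\emph{Step 4: conclusion.} Part (ii) follows from \eqref{eq:w}, because $\eps N\Phi=O(\eps)$ in $L^1\cap L^\infty$. By \eqref{eq:phi1} and \eqref{eq:w}, Lemma \ref{lem:bdry} applies with a fixed $\ell$ and $A=C\eps$. It gives $|w(t,x)|\le C\eps(\eps+(1-x)_+)$ for $x\ge1-\ell$, and \eqref{eq:w} extends this to all $x$. This proves \eqref{eq:out} and \eqref{eq:in}.
\end{proof}

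\subsection{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:B}(iv)]
We have seen that $N$ is continuous and positive on $\cR\setminus\{0\}$. By \eqref{eq:in} there is $\ell>0$ such that $f^\delta-f\ge c\eps$ on $J\times[1-\ell,1]$ for small $\delta$. For $x\in[1-\ell,1]$,
\[
F(t,x)-F^\delta(t,x)\ge\int_x^1(f^\delta-f)\,dx'\ge c\eps(1-x).
\]
This gives both lower bounds for the distribution functions.

Now let $[0,T]\subset\cR$ and $e=f^\delta-f$. For $x\ge1$ we have $e\ge0$. For $x<1$ we have $\cL e=n\dirac_0-bnf_x$, and $e(0)=0$. By the maximum principle, $e\ge-\bar e$, where $\bar e\ge0$ is the Duhamel integral of $|n|\dirac_0+|bnf_x|$ against $\Gamma$. Since $e(T)$ has integral zero,
\[
c\eps\le\|e(T)\|_{L^1}=2\|e(T)_-\|_{L^1}\le2\|\bar e(T)\|_{L^1}\le C\sup_{[0,T]}|n|.\qedhere
\]
\end{proof}

\section{Conclusion and Discussion}\label{sec:concl}

The random discharge model approximates the nonlinear integrate and fire model with an error of exact order $\sqrt\delta$. At regular times, the error comes from an exponential layer of height $\sqrt\delta\,N(t)$ and width $\sqrt\delta$ above the threshold. In excitatory networks the model selects a unique continuation after blow-up, and synchronization does not degrade the rate in the time-integrated distance. The smaller exponents fitted in \cite{LWXZZ} were obtained with $\sqrt\delta\ge0.088$, which appears to lie outside the asymptotic regime.

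Several questions are not addressed here. Our constants depend on the time horizon, and those of Theorem \ref{thm:B} depend on the distance to the non-regular times. We have not described the transition layer inside a blow-up, nor convergence of individual trajectories when $b\neq0$. We have also kept the parameter values of \cite{LWXZZ}, and in particular a diffusion coefficient that does not depend on the firing rate.

\appendix

\section{Proof of Lemma \ref{lem:nosuper}}\label{app:A}

Suppose that such a $\xi_0$ exists. Put
\[
\gamma(\tau)=g(s_0+\tau)-g(s_0),\qquad H_\tau=\sup_{0\le\tau'\le\tau}\big(\gamma(\tau')-W_{\tau'}\big)\ge0 .
\]
A particle driven by $W$ that lies in $(g(s_0),g(s_0)+H_\tau)$ at time $s_0$ is dead by time $s_0+\tau$. Conservation of mass and $r'\le1$ give
\[
\gamma(\tau)+\tau\ge R(s_0+\tau)-R(s_0)\ge br(s_0)\big(L(s_0+\tau)-L(s_0)\big)\ge\E[H_\tau\wedge\xi_0].
\]
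Since $\gamma(0+)=0$, Gaussian tail bounds give $\E(H_\tau-\xi_0)_+\le\tau$ for small $\tau$. Hence
\[
\E\big[H_\tau-\gamma(\tau)+W_\tau\big]\le2\tau .
\]
The integrand is nonnegative. For any $h'\in[0,\tau]$, it is also at least $W_\tau-W_{\tau-h'}-(\gamma(\tau)-\gamma(\tau-h'))$.

Fix a small $h$, and put $\omega=R(s_0+h)-R(s_0)$, $j=\lfloor\omega^2/h\rfloor+1$ and $h'=h/j$. Divide $[0,h]$ into $j$ equal intervals. On one of them, say $[\tau-h',\tau]$, the increment of $\gamma$ is at most $\omega/j\le\sqrt{h'}$. Therefore
\[
2h\ge\E\big(W_{h'}-\sqrt{h'}\big)_+=c\sqrt{h'}\ge\frac{ch}{\sqrt{\omega^2+h}} .
\]
This fails for small $h$, because $\omega\to0$ by right-continuity.\qed

\section{Proof of Lemma \ref{lem:bdry}}\label{app:B}

\emph{The pointwise bound.} We prove it at every time $t'\in[t-h/2,t]$. It is immediate if $\ell\le\eps$, so assume $\eps<\ell$. Then $4\delta\le\ell$. Write $\xi=x-1$, and define a positive decreasing $C^1$ function $\Psi$ by $\Psi(+\infty)=0$ and
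\[
\Psi'=\begin{cases}-e^{2\xi/\ell},&\xi\le0,\\ -1-\xi/\delta,&0\le\xi\le\delta,\\ -2e^{-(\xi-\delta)/(2\eps)},&\xi\ge\delta .\end{cases}
\]
We have $\Psi\le6\eps+(1-x)_+$, and $\Psi\ge\ell/3$ at $x=1-\ell$.

Let $\cL'=\cL+1=\partial_t+(a-x)\partial_x-\partial_x^2+\lambda^\delta$. Since $a-x\le1/\ell$ in $Q$ and $\Psi'\le0$,
\[
\cL'\Psi\ge\ell^{-1}\Psi'-\Psi''+\lambda^\delta\Psi .
\]
On the three pieces the right side is at least $e^{-2}/\ell$, $1/(2\delta)$ and $\Psi/(4\delta)$, respectively. Hence $\cL'\Psi\ge\Theta/8$ in $Q$.

For $t''\in[t'-\ell^2/2,t']$, put $\omega(t'')=2(\delta+t'-t'')/\ell$. Then $\cL'\omega\ge0$ for $\xi>\delta$, and $\cL'\omega\ge-2\Theta$ elsewhere. So $\cL'(24\Psi+\omega)\ge\Theta$. Also $24\Psi+\omega\ge\ell$ at the initial time and on the side $x=1-\ell$.

The bounded function $\tilde w=e^{-(t''-t'+\ell^2/2)}w$ satisfies $|\cL'\tilde w|\le A\Theta$ and $|\tilde w|\le A\ell$. The maximum principle gives $|\tilde w|\le A(24\Psi+\omega)$. Since $\omega(t')\le2\eps$, the pointwise bound follows.

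\emph{The integral bound.} We now know that $|w|\le CA\min(\eps,\ell)$ on $[t-h/2,t]\times[1,\infty)$. Let $\varphi$ be smooth and nondecreasing, equal to $0$ for $\xi\le\delta$ and to $1$ for $\xi\ge\delta+\eps$, with $\int|\varphi''|\le C/\eps$. Test Kato's inequality $\cL|w|\le|\phi|$ against $\varphi$. Since $\lambda^\delta\varphi=\varphi/\delta$ and $\int_1^\infty\Theta=3$, on $[t-h/2,t]$ we have
\[
\frac d{dt}\int\varphi|w|+\frac1\delta\int\varphi|w|\le\int\big(|\varphi''|+\ell^{-1}\varphi'\big)|w|+3A\le CA .
\]
Therefore
\[
\delta^{-1}\int\varphi|w(t)|\le CA+3\delta^{-1}e^{-h/(2\delta)}\le CA+C\delta h^{-2}.
\]
The remaining part of $\int\lambda^\delta|w(t)|$ comes from $0\le\xi\le\delta+\eps$. It is at most $\delta^{-1}\cdot2\eps\cdot CA\eps\le CA$.\qed

\end{document}
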